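\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\spin}{\varepsilon}
\newcommand{\Tchi}[2]{\bigl[\begin{smallmatrix}#1\\#2\end{smallmatrix}\bigr]}
\newcommand{\tmat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\newcommand{\topic}[1]{\par\medskip\noindent\textbf{#1}\ }

\title[Theta discriminants and Teichm\"uller curves]
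{Theta discriminants and the classes of arithmetic Teichm\"uller curves in genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kappes and M\"oller on the classes of arithmetic Teichm\"uller curves in the Picard group of a pseudo-Hilbert modular surface. The proof works for both parities of the degree, so it also establishes the classes and the counts of square-tiled surfaces that they conjectured for even degree.

The tool is the discriminant of the Riemann theta function restricted to an elliptic curve. It yields a modular form that vanishes exactly on the Teichm\"uller curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to write down an equation for the arithmetic Teichm\"uller curves in $\Omega\mathcal M_2(1,1)$ with given invariants, and to read off their divisor class from it.

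\topic{Arithmetic Teichm\"uller curves.}
Let $q\colon C\to E$ be a covering of an elliptic curve by a curve of genus two. Suppose that $q$ is \emph{minimal}, i.e.\ surjective on first homology, and has two distinct ramification points $a_1,a_2$ such that $q(a_1)-q(a_2)$ has finite order~$M$. Then
\[ p\colon C\to E/\langle q(a_1)-q(a_2)\rangle \]
has a single branch point. The invariants of the covering are the \emph{degree} $d=\deg q$, the \emph{torsion order} $M$, and the \emph{spin} $\spin$, which is the number of Weierstra\ss\ points over the branch point of $p$. For odd $M$ the spin is $3$ or $1$ if $d$ is odd, and $0$ or $2$ if $d$ is even. For even $M$ it is always $0$. As in \cite{KM}, we assume $d\ge3$.

\topic{Counting square-tiled surfaces.}
If the target of $p$ is the square torus, then $C$ is a reduced square-tiled surface with $dM$ squares. Put $\Delta_n=|\SL_2(\ZZ/n\ZZ)|$ and define $c_{d,M,\spin}$ by the following table.
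\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|cc}
 & \spin\in\{3,0\} & \spin\in\{1,2\}\\ \hline
M=1 & \frac1{2d}(d-\spin)(d-\spin-2) & \frac3{2d}(d-\spin)(d-\spin-2)\\
M>1\text{ odd} & \frac12(d-1)\frac{\Delta_M}{M} & \frac32(d-1)\frac{\Delta_M}{M}\\
M\text{ even} & 2(d-1)\frac{\Delta_M}{M} & \text{---}
\end{array}
\]

\begin{theorem}\label{thm:count}
For every $d\ge3$ there are $\frac1{12}\Delta_d\,c_{d,M,\spin}$ reduced square-tiled surfaces in $\Omega\mathcal M_2(1,1)$ of degree $d$, torsion order $M$ and spin $\spin$.
\end{theorem}

The total over both spins goes back to Eskin--Masur--Schmoll \cite{EMS} and Kani \cite{Ka06}. The refined count for $M=1$ was predicted by Zmiaikou \cite{Zm}; see also \cite[Conjecture~1.4]{JM}. Kappes and M\"oller \cite{KM} proved the theorem for odd $d$, and Duryev \cite{Du} proved it for all $d$ when $M>1$.

\topic{Classes in the Picard group.}
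The coverings with invariants $(d,M,\spin)$ sweep out a union of Teichm\"uller curves in the pseudo-Hilbert modular surface. Let $T_{d,M,\spin}$ be its closure in the Baily--Borel compactification $X_{d^2}$, and let $\lambda_1,\lambda_2$ be the two Hodge classes (Section~\ref{sec:HMS}). The count is deduced from our main statement.

\begin{theorem}\label{thm:class}
For every $d\ge3$, every $M\ge1$ and each spin $\spin$ listed above,
\[ [T_{d,M,\spin}] \;=\; c_{d,M,\spin}\,(\lambda_1+2\lambda_2)\qquad\text{in }\Pic_\QQ(X_{d^2}). \]
\end{theorem}

For odd $d$ this is the main theorem of \cite{KM}. For even $d$ it is conjectured there, and we know of no earlier proof.

\topic{Strategy of the proof.}
We keep the starting point of \cite{KM}: the curve $C$ is the theta divisor of its Jacobian, and $q$ ramifies where the theta function and its derivative along the fibres of $q$ both vanish. Kappes and M\"oller intersect these two conditions with a torsion condition in the universal abelian surface. They compactify this fourfold, extend bundles of Jacobi forms to it, and remove the boundary parts of a triple intersection. They also use the classes of the curves in $\Omega\mathcal M_2(2)$ from \cite{Ba}, and the total count of \cite{EMS,Ka06} to bound multiplicities.

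We eliminate the fibre variable first, and then need none of these steps. On a fibre of $q$ the theta function has $d$ zeros, and two of them collide exactly over a branch point. So we take its \emph{discriminant} and multiply over the fibres above the points of a given order. This is a modular form on $X_{d^2}$. The heat equation gives its multiplicities, and the dominant terms of the theta series give its orders at the boundary. Apart from the moduli interpretation of $X_{d^2}$, the proof uses only textbook facts, mainly on theta functions and abelian surfaces.

\topic{Sources of the ingredients.}
Theta derivatives were used to cut out Teichm\"uller curves by M\"oller \cite{Mo} and by M\"oller and Zagier \cite{MZ}, whose study of the vanishing locus also relies on the heat equation. Our correction factor for $M=1$ consists of their theta derivatives and of the even theta constants. The discriminant is the classical elliptic analogue of that of a polynomial, and the invariant norms are those of Arakelov theory \cite{Fa}. The splitting of a multiple zero under the heat flow according to Hermite polynomials is well known, see e.g.\ \cite{Po}.

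\section{Pseudo-Hilbert modular surfaces}\label{sec:HMS}

We fix the ambient surface and explain how a modular form determines a divisor class on it. We write $\e(x)=\exp(2\pi ix)$ and $E_z=\CC/(\ZZ+z\ZZ)$. Points of $\HH^2$ are denoted by $\tau=(\tau_1,\tau_2)$, with $y_i=\Im\tau_i$.

\subsection{The moduli space}
Let
\[ \Gamma=\bigl\{(\gamma_1,\gamma_2)\in\SL_2(\ZZ)^2:\ \gamma_2\equiv J\gamma_1J \bmod d\bigr\},\qquad J=\tmat100{-1}. \]
This group contains $\Gamma(d)^2$ and surjects onto both factors. Put $X_{d^2}^\circ=\Gamma\backslash\HH^2$, and let $X_{d^2}$ be the corresponding finite quotient of $X(d)^2$. The coordinates used in \cite{KM} are $d\tau_1,d\tau_2$. The Hodge class $\lambda_i$ is pulled back from the $i$-th factor $X(1)$, so $12\lambda_i$ is the class of the polar divisor of $j(\tau_i)$. Since $\pm\Gamma(d)$ has no elliptic elements, $\HH^2\to X_{d^2}^\circ$ is unramified outside a discrete set. Multiplicities of divisors may therefore be computed on $\HH^2$.

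Let $A_\tau$ be the quotient of $\CC^2$, with coordinates $(t,u)$, by the lattice
\[ \bigl\{\bigl(a\tau_1+b,\tfrac1d(a'\tau_2+b')\bigr):\ a,b,a',b'\in\ZZ,\ (a',b')\equiv(a,-b)\bmod d\bigr\}. \]
In the coordinates $v=(u+t/d,\,t)^T$ this lattice is $Z\ZZ^2+\ZZ^2$, where
\[ Z=\begin{pmatrix}(\tau_1+\tau_2)/d&\tau_1\\ \tau_1&d\tau_1\end{pmatrix}. \]
Thus $A_\tau$ is principally polarized, with hermitian form $|t|^2/(dy_1)+d|u|^2/y_2$. The map $q(t,u)=t$ is a homomorphism $A_\tau\to E_{\tau_1}$ with kernel $E_{\tau_2}$. For $\gamma\in\Gamma$, where $\gamma_i$ has bottom row $(c_i,e_i)$, the map
\[ \phi_\gamma(t,u)=\Bigl(\frac{t}{c_1\tau_1+e_1},\frac{u}{c_2\tau_2+e_2}\Bigr) \]
is an isomorphism $A_\tau\to A_{\gamma\tau}$ of polarized abelian surfaces.

The standard moduli interpretation (\cite[Theorem~2.2]{Ba}, \cite[\S12.1]{BL}) is that $\tau\mapsto(A_\tau,q)$ identifies $X_{d^2}^\circ$ with the set of isomorphism classes of principally polarized abelian surfaces equipped with a surjection onto an elliptic curve whose kernel is connected and of degree $d$. The minimal coverings $C\to E$ of degree $d$ correspond to the points where $A_\tau$ is a Jacobian.

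\subsection{The class of a modular form}
By a \emph{modular form of weight} $(k_1,k_2)\in\ZZ^2$ we mean a holomorphic function $h\not\equiv0$ on $\HH^2$ such that $y_1^{k_1/2}y_2^{k_2/2}|h|$ is $\Gamma$-invariant.

For a function $\varphi$ of $z\in\HH$ we write $\ord\varphi=\rho$ if
\[ \log|\varphi|=-2\pi\rho\Im z+o(\Im z)\qquad\text{as $\Im z\to\infty$ with $\Re z$ bounded.} \]
For example, Dedekind's function has $\ord\eta=\frac1{24}$. We write $\ord_1h=\rho$ if $\ord h(\cdot,\tau_2)=\rho$ for all $\tau_2$ outside a discrete set, and define $\ord_2$ likewise.

\begin{lemma}\label{lem:class}
Let $h$ be a modular form of weight $(k_1,k_2)$ with $\ord_ih=\rho_i$. The closure in $X_{d^2}$ of its divisor on $X_{d^2}^\circ$ has class $(k_1-12\rho_1)\lambda_1+(k_2-12\rho_2)\lambda_2$.
\end{lemma}

\begin{proof}
Division by $\eta(\tau_1)^{2k_1}\eta(\tau_2)^{2k_2}$ changes neither the divisor nor the numbers $k_i-12\rho_i$. So assume $k_1=k_2=0$. Then $h\circ\gamma=\chi(\gamma)h$ for a character $\chi$ of~$\Gamma$.

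The restriction $\chi_i$ of $\chi$ to the $i$-th copy of $\Gamma(d)$ is invariant under conjugation by $\SL_2(\ZZ)$. Its composition with the transfer is thus a character of $\SL_2(\ZZ)$ that extends $\chi_i^{\Delta_d}$. As $\SL_2(\ZZ)$ has finite abelianization, $\chi_i$ has finite order. Hence $\chi$ has finite order, say $N$.

The invariant function $h^N$ has a Laurent expansion in $\e(\tau_i/d)$, which by hypothesis begins with the exponent $Nd\rho_i$. Since $\Gamma$ is transitive on the cusps of each factor, $h^N$ is meromorphic on $X_{d^2}$. The boundary part of its divisor is the sum over $i$ of $N\rho_i$ times the polar divisor of $j(\tau_i)$.
\end{proof}

\section{Theta functions and the spin structure}\label{sec:theta}

In this section we choose a theta divisor in $A_\tau$ and translate torsion order and spin into a single condition on the branch points.

\subsection{The theta function}
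For row vectors $\mu,\nu\in\ZZ^2$ let
\[ \theta\Tchi{\mu}{\nu}(Z,v)=\sum_{k\in\ZZ^2+\mu/2}\e\bigl(\tfrac12kZk^T+k(v+\tfrac12\nu^T)\bigr). \]
Its norm
\[ \bigl\|\theta\Tchi\mu\nu\bigr\|=(y_1y_2)^{1/4}\exp\Bigl(-\frac{\pi(\Im t)^2}{dy_1}-\frac{\pi d(\Im u)^2}{y_2}\Bigr)\,\bigl|\theta\Tchi\mu\nu\bigr| \]
is a function on $A_\tau$, namely the translate of $\|\theta\Tchi00\|$ by $\frac12(Z\mu^T+\nu^T)$. By the theta transformation formula \cite[\S8.6]{BL}, isomorphisms of principally polarized abelian surfaces respect this set of sixteen functions.

We work with $\vartheta=\theta\Tchi{(d,0)}{(0,d)}$ and its divisor $\Theta\subset A_\tau$, which is symmetric. Writing $k=(s,l)$ gives
\begin{equation}\label{eq:vartheta}
\begin{aligned}
\vartheta(\tau;t,u)&=\sum_{s\in d/2+\ZZ}x_s(\tau_1,t)\,\e\Bigl(\frac{s^2\tau_2}{2d}+su\Bigr),\\
x_s(\tau_1,t)&=\sum_{l\in\ZZ}(-1)^{dl}\,\e\Bigl(\frac{(s+dl)^2\tau_1}{2d}+\frac{(s+dl)t}{d}\Bigr).
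\end{aligned}
\end{equation}
Note that $x_{s+d}=(-1)^dx_s$. Let $t_0\in E_{\tau_1}$ be the class of $(d+1)/2$.

\begin{lemma}\label{lem:support}
If $t\ne t_0$ in $E_{\tau_1}$, no $x_s$ vanishes. If $t=t_0$, then $x_s$ vanishes for exactly one class of $s$ modulo $d$. In particular, $\Theta$ contains no fibre of $q$.
\end{lemma}

\begin{proof}
Up to a nonzero factor, $x_s$ is the Jacobi theta function $\sum_l\e(\frac12l^2d\tau_1+l\xi)$ at $\xi=t+s\tau_1+d/2$. It vanishes precisely for $\xi\in\frac12(1+d\tau_1)+\ZZ+d\tau_1\ZZ$, that is, for $t\in\frac{d+1}2+(\frac d2-s)\tau_1+\ZZ+d\tau_1\ZZ$.
\end{proof}

\subsection{Two-torsion points}
Label the points $w\in A_\tau[2]$ by $\mu,\nu\in\{0,1\}^2$ so that $\|\vartheta\|(w+\cdot)=\|\theta\Tchi\mu\nu\|$. The \emph{parity} of $w$ is that of $\mu_1\nu_1+\mu_2\nu_2$. It equals the parity of the multiplicity of $\Theta$ at $w$. We have
\begin{equation}\label{eq:qw}
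q(w)=\tfrac12(\mu_1+d\mu_2+d)\tau_1+\tfrac12(\nu_2+d),
\end{equation}
and each fibre over $E_{\tau_1}[2]$ contains four of the points $w$.

Two points whose labels differ only in $\nu_1$ lie in the same fibre; we call them a \emph{pair}. The four pairs with $\mu_1=1$ are \emph{mixed}: one point is even, the other odd. The pair with $\mu_1=0$ and $\mu_2=\nu_2=1$ is odd and lies over $t_0$. The other three pairs are even. For odd $d$ there is one mixed pair over each point of $E_{\tau_1}[2]$. For even $d$ there are two over each of $\frac12\tau_1$ and $\frac12(\tau_1+1)$. So the number $\spin(t)$ of odd points over $t\in E_{\tau_1}[2]$ is
\begin{equation}\label{eq:spin}
\spin(0)=\begin{cases}3,&d\text{ odd},\\0,&d\text{ even},\end{cases}
\qquad
\spin(t)=\begin{cases}1,&d\text{ odd},\\2,&d\text{ even},\end{cases}\quad\text{for }t\neq0.
\end{equation}
This is Kani's normalization of the covering \cite{Ka03}.

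\begin{lemma}\label{lem:invariance}
For $\gamma\in\Gamma$, the composition of $\phi_\gamma$ with the translation by a suitable two-torsion point of $\ker q$ preserves $\|\vartheta\|$.
\end{lemma}

\begin{proof}
By the transformation formula this holds for the translation by some $w\in A_\tau[2]$. The composite map preserves $\Theta$, hence the parities. By \eqref{eq:spin} it maps the fibre over $0$ to the fibre over $0$, so $q(w)=0$.
\end{proof}

\subsection{Branch points}
The divisor $\Theta$ is either a smooth curve of genus two with Jacobian $A_\tau$, or a union of two elliptic curves meeting transversally in one point \cite[\S11.8]{BL}. In the smooth case $-1$ induces the hyperelliptic involution, and the Weierstra\ss\ points are the six odd points.

\begin{lemma}\label{lem:cases}
The multiple zeros of the restrictions of $\vartheta$ to the fibres of $q$ are
\begin{itemize}
\item[(T)] two double zeros $a\ne-a$, with $\Theta$ smooth, or
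\item[(W)] one triple zero at an odd two-torsion point, with $\Theta$ smooth, or
\item[(P)] one double zero at an even two-torsion point, with $\Theta$ reducible.
\end{itemize}
\end{lemma}

\begin{proof}
If $\Theta$ is smooth, the order of a zero is the ramification index of $q|_\Theta$. The ramification divisor is canonical, hence of the form $(a)+(-a)$. This gives (T) or (W). If $\Theta$ is reducible, neither component is a fibre, so both are transversal to the fibres. The only multiple zero is then the node, which is fixed by $-1$.
\end{proof}

Let $T_m^\circ\subset X_{d^2}^\circ$ be the locus where (T) holds and $q(a)$ has order $m$. Let $T_m$ be its closure in $X_{d^2}$.

\begin{lemma}\label{lem:spin}
We have $T_{d,M,\spin}=T_M$ if $M$ is odd and $\spin\in\{3,0\}$, and $T_{d,M,\spin}=T_{2M}$ in the other cases.
\end{lemma}

\begin{proof}
Put $t=q(a)$. Then $M$ is the order of $2t$, and the spin is the number of odd points over the coset $t+\langle2t\rangle$. If $M$ is odd, the only two-torsion point in this coset is $Mt$, and the spin is $\spin(Mt)$. Here $Mt=0$ if $t$ has order $M$, and $Mt\neq0$ if $t$ has order $2M$. If $M$ is even, $t$ has order $2M$ and the coset contains no two-torsion point.
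\end{proof}

\section{The discriminant of an elliptic theta function}\label{sec:disc}

This section concerns a single elliptic curve $E_z$, with $y=\Im z$. Let $x=(x_s)_{s\in d/2+\ZZ}$ be a nonzero sequence with $x_{s+d}=(-1)^dx_s$, and put
\[ f(z,u)=\sum_sx_s\,\e\Bigl(\frac{s^2z}{2d}+su\Bigr),\qquad
\theta(z,u)=\sum_{s\in1/2+\ZZ}\e\Bigl(\frac{s^2z}2+su+\frac s2\Bigr). \]
A prime denotes $\partial/\partial u$. The zeros of $\theta$ are simple and form the lattice $\ZZ+z\ZZ$. The function $f$ transforms like $\theta^d$:
\[ f(u+1)=(-1)^df(u),\qquad f(u+z)=(-1)^d\,\e(-\tfrac d2z-du)\,f(u). \]
By Abel's theorem it has $d$ zeros on $E_z$, with sum zero. Choose lifts $a_i\in\CC$ with $\sum a_i=0$. Then there is a constant $c\ne0$ with
\[ f(u)=c\prod_{i=1}^d\frac{\theta(u-a_i)}{\eta(z)},\qquad\text{and we define}\qquad \Disc(z,x)=c^d\prod_{i=1}^df'(a_i). \]
The lifts do not matter. Replacing $(a_i,a_j)$ by $(a_i+1,a_j-1)$ changes neither $c$ nor $f'(a_i)f'(a_j)$. Replacing it by $(a_i+z,a_j-z)$ multiplies $c$ by $\e(z+a_i-a_j)$ and $f'(a_i)f'(a_j)$ by $\e(z+a_i-a_j)^{-d}$.

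The function $\Disc$ is homogeneous of degree $2d$ in $x$, and it vanishes exactly when $f$ has a multiple zero. It is continuous, and it is holomorphic where it is nonzero, because simple zeros move holomorphically. By Rad\'o's theorem it is holomorphic for all $z$ and all $x\ne0$.

To express its absolute value, put
\[ |f|_*=e^{-\pi d(\Im u)^2/y}|f|,\qquad |f'|_*=e^{-\pi d(\Im u)^2/y}|f'|,\qquad g=e^{-\pi(\Im u)^2/y}\,|\theta/\eta|. \]
The functions $|f|_*$ and $g$ descend to $E_z$. The function $g$ is the exponentiated Green function of $E_z$; by the transformation laws of $\theta$ and $\eta$ it is preserved by isomorphisms of elliptic curves. From $\sum a_i=0$ we get
\begin{equation}\label{eq:normdisc}
|f|_*(u)=K\prod_ig(u-a_i),\qquad |\Disc|=K^d\prod_i|f'|_*(a_i),
\end{equation}
with the same constant $K=|c|\exp\bigl(\pi\sum_i(\Im a_i)^2/y\bigr)$ in both formulas. In \eqref{eq:normdisc} any lifts of the zeros may be used.

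We need the order of $\Disc(\cdot,x)$ at points of $\HH$ and at infinity.

\begin{prop}\label{prop:heat}
If the zeros of $f(z_0,\cdot)$ on $E_{z_0}$ have multiplicities $k_1,k_2,\ldots\le3$, then $\Disc(\cdot,x)$ vanishes at $z_0$ to order $\sum_j\binom{k_j}2$.
\end{prop}

\begin{proof}
We have the heat equation $4\pi id\,\partial_zf=f''$. Put $z=z_0+4\pi id\,\sigma^2$. At a zero $a$ of multiplicity $k$, Taylor expansion gives
\[ f(z,a+\sigma\xi)=\sum_{n\ge0}\frac{\sigma^{2n}}{n!}\,\partial_u^{2n}f(z_0,a+\sigma\xi)=C\sigma^k\bigl(H_k(\xi)+O(\sigma)\bigr) \]
locally uniformly in $\xi$. Here $C\neq0$, and $H_1=\xi$, $H_2=\xi^2+2$, $H_3=\xi^3+6\xi$. These polynomials have simple roots. So $a$ splits into $k$ zeros, at each of which $|f'|$ is comparable to $|\sigma|^{k-1}$. Together they contribute $|\sigma|^{k(k-1)}$, which is comparable to $|z-z_0|^{\binom k2}$.
\end{proof}

\begin{prop}\label{prop:gaps}
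Let $\ell_1,\dots,\ell_n$, with sum $d$, be the lengths of the gaps between consecutive elements of $S=\{s:x_s\ne0\}$ in one period. Then
\[ \ord\Disc(\cdot,x)=\frac1{6d}\sum_j\ell_j^3. \]
In particular, $\Disc(\cdot,x)$ does not vanish identically.
\end{prop}

\begin{proof}
For $b\in\RR$ we complete the square:
\begin{equation}\label{eq:square}
f\Bigl(z,\xi-\frac{bz}d\Bigr)=\e\Bigl(-\frac{b^2z}{2d}\Bigr)\sum_{s\in S}x_s\,\e\Bigl(\frac{(s-b)^2z}{2d}+s\xi\Bigr).
\end{equation}
For bounded $\xi$, the weight in $|\cdot|_*$ cancels the first factor up to bounded terms.

Suppose that $b$ is the midpoint of a gap $[s,s+\ell]$. Divided by $\e(\ell^2z/8d)$, the sum converges as $y\to\infty$ to $x_s\e(s\xi)+x_{s+\ell}\e((s+\ell)\xi)$, locally uniformly in $\xi$. The limit has $\ell$ zeros modulo $\ZZ$, all simple. By Hurwitz's theorem, $f$ has $\ell$ simple zeros of the form $-bz/d+O(1)$, and $\ord|f'|_*=\ell^2/8d$ at each of them. The gaps in one period thus account for all $d$ zeros $a_i=-b_iz/d+O(1)$, and
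\[ \ord\prod_i|f'|_*(a_i)=\frac1{8d}\sum_j\ell_j^3. \]

Suppose next that $b\notin\frac12\ZZ$, and let $u=-bz/d$. Now a single term dominates in \eqref{eq:square}, and the same holds for $\theta(u-a_i)$. Therefore
\[ \ord|f|_*(u)=\frac{\dist(b,S)^2}{2d},\qquad
\ord g(u-a_i)=\frac12\dist\Bigl(\frac{b-b_i}d,\frac12+\ZZ\Bigr)^2-\frac1{24}. \]
By \eqref{eq:normdisc}, $\ord K$ is the first expression minus the sum over $i$ of the second. As $K$ does not depend on $b$, we may average over $b\in[0,d]$. The second expression has mean zero, so $\ord K=\frac1{24d^2}\sum_j\ell_j^3$. The claim follows from \eqref{eq:normdisc} and $\frac1{24}+\frac18=\frac16$.
\end{proof}

\section{Equations for arithmetic Teichm\"uller curves}\label{sec:equations}

We now apply the discriminant to the fibres of $q$ over torsion points. Let $t=\alpha\tau_1+\beta$ with fixed $\alpha,\beta\in\QQ\cap[0,1)$, and let $x(\tau_1,t)$ be the sequence from \eqref{eq:vartheta}. Define
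\[ F_t(\tau)=\e(\alpha^2\tau_1)\,\Disc\bigl(\tau_2,x(\tau_1,t)\bigr). \]
Over a two-torsion point this function also detects the cases (W) and (P), which we have to divide out. For $w\in A_\tau[2]$ with label $(\mu,\nu)$ let $\vartheta_w(\tau,u)=\theta\Tchi\mu\nu(Z,(u,0)^T)$, that is,
\begin{equation}\label{eq:thetaw}
\vartheta_w(\tau,u)=\sum_{(s,l)\in\ZZ^2+\mu/2}\e\Bigl(\frac{r^2\tau_1+s^2\tau_2}{2d}+su+\frac{s\nu_1+l\nu_2}2\Bigr),\qquad r=s+dl.
\end{equation}
Up to a nowhere vanishing factor, this is the restriction of $\vartheta$ to the fibre through $w$, centred at $w$. It has the parity of $w$ as a function of $u$. For $t\in E_{\tau_1}[2]$ put
\[ \Psi_t(\tau)=\prod_{\substack{q(w)=t\\ w\text{ even}}}\vartheta_w(\tau,0)\ \prod_{\substack{q(w)=t\\ w\text{ odd}}}\vartheta_w'(\tau,0)^3. \]
Finally, with products over the $n_m=\Delta_m/m$ points $t$ of exact order $m$, let
\[ G_m=\prod_tF_t\quad\text{for }m\ge3,\qquad\qquad G_m=\prod_t\frac{F_t}{\Psi_t}\quad\text{for }m\le2. \]

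\begin{theorem}\label{thm:equation}
The function $G_m$ is a modular form whose divisor on $X_{d^2}^\circ$ is $2T_m^\circ$. Its weight is $n_m\,(d,2d)$ for $m\ge3$. For $m\le2$ its weight is
\[ n_m\,(d-2-\spin,\;2d-2-4\spin), \]
where $\spin$ is the common value of $\spin(t)$ at the points of order $m$.
\end{theorem}

\begin{proof}
\emph{The weight.} For $a\in\Theta$ put
\[ \|\vartheta'\|(a)=\lim_{u\to0}\sqrt{y_2}\;\|\vartheta\|\bigl(a+(0,u)\bigr)\big/|u|. \]
Let $a_1,\dots,a_d$ be the zeros of $\vartheta$ on the fibre over $t$. By \eqref{eq:normdisc}, on this fibre $\|\vartheta\|=K_t\prod_ig(\cdot-a_i)$ with $K_t=(y_1y_2)^{1/4}e^{-\pi\alpha^2y_1/d}K$, and
\[ y_1^{d/2}y_2^{d}\,|F_t|=K_t^d\prod_i\|\vartheta'\|(a_i). \]
The fibre over $t\in E_{\tau_1}[2]$ contains $4-\spin$ even and $\spin$ odd points, so
\[ y_1^{(2+\spin)/2}y_2^{(2+4\spin)/2}\,|\Psi_t|=\prod_{w\text{ even}}\|\vartheta\|(w)\prod_{w\text{ odd}}\|\vartheta'\|(w)^3. \]
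The maps of Lemma~\ref{lem:invariance} preserve $\|\vartheta\|$, the function $g$ and the metric $|du|/\sqrt{y_2}$ on the fibres, and the two-torsion points with their parities. Hence they preserve both right hand sides, while permuting the fibres over the points of order $m$. This proves the required invariance.

\emph{The divisor.} Fix $\tau_1$ and compute orders of vanishing in $\tau_2$. Proposition~\ref{prop:heat} gives the order of $F_t$. The function $\vartheta_w$ satisfies the heat equation, too. So $\vartheta_w(\tau,0)$ has a simple zero in $\tau_2$ if $w$ is a double zero on its fibre, and $\vartheta_w'(\tau,0)$ has a simple zero if $w$ is a triple zero. By parity, a factor of $\Psi_t$ can vanish only if $w$ is a multiple zero. By Lemma~\ref{lem:cases}, the orders are therefore as follows when the fibre over $t$ contains a multiple zero, and all orders are zero otherwise.
\[
\begin{array}{l|cccc}
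 &\text{(T)},\ m\ge3&\text{(T)},\ m\le2&\text{(W)}&\text{(P)}\\ \hline
F_t&1&2&3&1\\
\Psi_t&\text{---}&0&3&1
\end{array}
\]
The last two cases occur only for $m\le2$. In the first case both $F_t$ and $F_{-t}$ vanish. Thus, on every line $\{\tau_1\}\times\HH$, the function $G_m$ has order two at the points over $T_m^\circ$ and order zero elsewhere. No such line lies in the divisor of $F_t$ or $\Psi_t$, so these lines meet each component of those divisors transversally at its general point. Hence $G_m$ is holomorphic with divisor $2T_m^\circ$.
\end{proof}

\section{Boundary contributions}\label{sec:boundary}

It remains to find the orders of $G_m$ at the boundary. For $t=\alpha\tau_1+\beta$ put
\[ \delta_t=\dist\bigl(\alpha,\tfrac d2+\ZZ\bigr),\qquad \iota_t=\begin{cases}1,&t=t_0,\\0,&t\ne t_0.\end{cases} \]

\begin{prop}\label{prop:orders}
For every torsion point $t$,
\[ \ord_1F_t=\delta_t^2,\qquad\ord_2F_t=\frac16+\frac{\iota_t}d. \]
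For $t\in E_{\tau_1}[2]$ and $\spin=\spin(t)$,
\[ \ord_1\Psi_t=\frac{2+\spin}d\,\delta_t^2,\qquad\ord_2\Psi_t=\frac{\spin}{2d}+\frac{2\iota_t}d. \]
\end{prop}

We first deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
\emph{Case $m\ge3$.} Here $\iota_t=0$. Let $B$ be the periodic second Bernoulli function, $B(\xi)=\dist(\xi,\frac12+\ZZ)^2-\frac1{12}$. Then $\delta_t^2-\frac1{12}=B(\alpha+\frac{d+1}2)$, and the distribution relation $m\sum_{k\bmod m}B(\xi+k/m)=B(m\xi)$ gives
\[ \sum_{t\in E_{\tau_1}[m]}\Bigl(\delta_t^2-\frac1{12}\Bigr)=B\Bigl(\frac{m(d+1)}2\Bigr) \]
for all $m\ge1$. The right hand side depends only on the parity of $m$, so the points of order at most two already account for the whole sum. By induction, the sum over the points of exact order $m\ge3$ vanishes. Hence $\ord_1G_m=n_m/12$ and $\ord_2G_m=n_m/6$. Lemma~\ref{lem:class} and Theorem~\ref{thm:equation} yield
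\begin{equation}\label{eq:large}
2[T_m]=n_m(d-1)(\lambda_1+2\lambda_2).
\end{equation}

\emph{Case $m\le2$.} Proposition~\ref{prop:orders} gives
\[ \ord_1\frac{F_t}{\Psi_t}=\frac{d-2-\spin}d\,\delta_t^2,\qquad
\ord_2\frac{F_t}{\Psi_t}=\frac16-\frac\spin{2d}-\frac{\iota_t}d. \]
The values of $\delta_t$ and $\iota_t$ at the points of order $m$ are these.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 &d\text{ odd},\ m=1&d\text{ odd},\ m=2&d\text{ even},\ m=1&d\text{ even},\ m=2\\ \hline
\spin&3&1&0&2\\
\delta_t&\frac12&\frac12,0,0&0&0,\frac12,\frac12\\
\iota_t&1&0,0,0&0&1,0,0
\end{array}
\]
In each column $12\delta_t^2$ has mean $\spin$ and $6\iota_t$ has mean $\spin(\spin-1)$. Lemma~\ref{lem:class} and Theorem~\ref{thm:equation} now yield
\begin{equation}\label{eq:small}
\begin{aligned}
\frac2{n_m}[T_m]&=(d-2-\spin)\Bigl(1-\frac\spin d\Bigr)\lambda_1+\Bigl(2d-4-4\spin+\frac{6\spin+2\spin(\spin-1)}d\Bigr)\lambda_2\\
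&=\frac{(d-\spin)(d-\spin-2)}d\,(\lambda_1+2\lambda_2).
\end{aligned}
\end{equation}

We have $n_{2M}=3n_M$ for odd $M$ and $n_{2M}=4n_M$ for even $M$. With Lemma~\ref{lem:spin}, the formulas \eqref{eq:large} and \eqref{eq:small} give all entries of the table for $c_{d,M,\spin}$.
\end{proof}

\subsection{Computation of the orders}

\begin{proof}[Proof of Proposition~\ref{prop:orders}]
By Lemma~\ref{lem:support}, the gaps of $x(\tau_1,t)$ all have length one, except for one gap of length two per period if $t=t_0$. So Proposition~\ref{prop:gaps} gives $\ord_2F_t=(d+6\iota_t)/6d$.

By homogeneity, $F_t=\Disc(\tau_2,\tilde x)$ with
\[ \tilde x_s=\e\Bigl(\frac{\alpha^2\tau_1}{2d}\Bigr)x_s=\sum_{r=s+dl}(-1)^{dl}\,\e\Bigl(\frac{(r+\alpha)^2\tau_1}{2d}+\frac{r\beta}d\Bigr). \]
The minimum $\delta_t$ of $|r+\alpha|$ on $\frac d2+\ZZ$ is attained at one value of $r$ or at two consecutive ones, which are distinct modulo $d$. Hence $\e(-\delta_t^2\tau_1/2d)\,\tilde x$ converges to a nonzero sequence $x^\infty$ as $y_1\to\infty$. Thus $\e(-\delta_t^2\tau_1)F_t$ converges to $\Disc(\tau_2,x^\infty)$, which is not identically zero by Proposition~\ref{prop:gaps}. This shows $\ord_1F_t=\delta_t^2$.

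For $\Psi_t$ we read off from \eqref{eq:thetaw} the orders of $\vartheta_w(\tau,0)$ for even $w$ and of $\vartheta'_w(\tau,0)$ for odd $w$. In both series the indices $(r,s)$ and $(-r,-s)$ contribute equally. Any other coincidence of exponents requires that $(r,s)$ and $(r,-s)$ both occur with $r,s\ne0$. Then $2r,2s\in d\ZZ$, so $|r|,|s|\ge d/2>1$. Hence no terms with $|r|\le1$ or $|s|\le1$ cancel.

By \eqref{eq:qw}, $r$ runs through $\alpha+\frac d2+\ZZ$. So each series has $\ord_1=\delta_t^2/2d$, and $\Psi_t$ has $4+2\spin$ such factors. The least $|s|$ that contributes is $0$ for an even pair, $\frac12$ for a mixed pair, and $1$ for the odd pair, because differentiation removes the terms with $s=0$. These pairs contribute to $\ord_2\Psi_t$ the amounts $0$, $4\cdot\frac1{8d}$ and $6\cdot\frac1{2d}$ respectively. Over $t$ there are $\iota_t$ odd pairs and $\spin-2\iota_t$ mixed ones, which gives the last formula.
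\end{proof}

\subsection{From classes to square-tiled surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Fix a general $\tau_1$ and let $L=\ZZ+\tau_1\ZZ$. The corresponding fibre of $X_{d^2}\to X(1)$ is a copy of $X(d)$, on which $\lambda_1$ has degree $0$ and $\lambda_2$ has degree $\Delta_d/24$. It meets $T_{d,M,\spin}=T_m$ transversally and only in $T_m^\circ$. The intersection points correspond to the flat surfaces $(C,\omega)$ with invariants $(d,M,\spin)$ and absolute period lattice $L$. (The hyperelliptic involution identifies $\omega$ with $-\omega$.) By Theorem~\ref{thm:class} there are $\frac1{12}\Delta_d\,c_{d,M,\spin}$ of them.

The relative periods of such a surface form a lattice $L'\supset L$ with $L'/L$ cyclic of order $M$. The group $\mathrm{GL}_2^+(\RR)$ preserves the invariants and acts transitively on such pairs $(L,L')$, so each pair belongs to the same number of surfaces. By duality, a given $L$ and a given $L'$ occur in equally many pairs. Hence the count is unchanged if we prescribe $L'=\ZZ[i]$ instead of $L$, and this condition describes the reduced square-tiled surfaces.
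\end{proof}

\section{Notations}

\begin{center}
\begin{tabular}{ll}
$\Gamma$, $X_{d^2}$, $\lambda_i$ & modular group, compactified surface, Hodge classes\\
$q\colon A_\tau\to E_{\tau_1}$ & abelian surface with its elliptic quotient\\
$\vartheta$, $\Theta$, $x_s$ & theta function, its divisor, its coefficients on a fibre\\
$\spin(t)$, $t_0$ & number of odd points over $t$; the point $(d+1)/2$\\
$T_m$, $n_m$ & curve with branch points of order $m$; $n_m=\Delta_m/m$\\
$F_t$, $\Psi_t$, $G_m$ & discriminant over $t$, correction factor, equation of $2T_m^\circ$
\end{tabular}
\end{center}

\end{document}
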